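\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title{A power gap above the Fisher-type bound\\ for spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

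\begin{document}
\maketitle

\begin{abstract}
The Fisher-type bound says that a spherical $t$-design $X$ in $S^{d-1}$ has at least $M$ points, where $M$ has order $d^{\lfloor t/2\rfloor}$ for fixed $t$. For $t\ge12$ and $d\ge3$, Bannai and Damerell excluded $|X|=M$. For even $t\ge4$ and large $d$, Glazyrin and Nozaki recently excluded $|X|=M+1$.

We prove that, for large strength, the excess $|X|-M$ is at least a fixed power of $M$. For every $t\ge56$ and all sufficiently large $d$,
\[
|X|>M+d^{\lfloor t/14\rfloor-4}.
\]
For every $t\ge1500$ and all sufficiently large $d$ we have $|X|>M+M^{1/7}$, and $|X|>M+M^{1/5}$ if $t$ is odd. These bounds hold for all cubature formulas with positive weights. They also improve the classical lower bound for isometric embeddings of $\ell_2^d$ into $\ell_{2e}^N$.

The proof combines an approximate version of the Larman--Rogers--Seidel integrality theorem with Schmidt's subspace theorem and with Schur's theorem on the Galois groups of Hermite polynomials.
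\end{abstract}

\section{Introduction}

Let $\mu$ be the rotation-invariant probability measure on the unit sphere $S^{d-1}\subset\R^d$. A finite set $X\subset S^{d-1}$ with weights $w_x>0$ is a \emph{weighted spherical $t$-design}, or a positive cubature formula of degree $t$, if
\[
\sum_{x\in X}w_xf(x)=\int_{S^{d-1}}f\,d\mu
\]
for all polynomials $f$ of degree at most $t$. The \emph{spherical $t$-designs} of Delsarte, Goethals, and Seidel \cite{DGS77} are those with equal weights. Repeated points can be merged, so a lower bound for weighted designs also applies to designs that are multisets.

Put $e=\lfloor t/2\rfloor$. Every weighted $t$-design satisfies the Fisher-type bound
\begin{equation}\label{eq:fisher}
|X|\ge M=M_t(d):=
\begin{cases}
\binom{d+e-1}{e}+\binom{d+e-2}{e-1}&\text{if }t=2e,\\[4pt]
2\binom{d+e-1}{e}&\text{if }t=2e+1;
\end{cases}
\end{equation}
see \cite{DGS77,Mo79}. A design attaining it is \emph{tight}. Bannai and Damerell \cite{BD79,BD80} showed that for $d\ge3$ a tight design has $t\le5$, $t=7$, or $t=11$. How far the minimum size lies above $M$ for the other strengths is a basic open question.

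The linear programming method improves \eqref{eq:fisher} when $t$ is large compared with $d$ \cite{Y97}, and its exponential rate for $t$ proportional to $d$ was found by Salmon \cite{Sa26}. For $t=2e$ and $d\ge e^2+2$, however, it is conjectured to give nothing beyond \eqref{eq:fisher} \cite{NN03}.

Other methods exclude particular sizes. Glazyrin and Nozaki \cite{GN26} proved that spherical $2e$-designs with $M+1$ points do not exist for fixed $e\ge2$ and large $d$. By semidefinite programming they also excluded further sizes in finitely many cases with $e\le5$. Singh and Singh Parmar \cite{SP26} studied the sizes $M+1$ and $M+2$. Cheng and Yu \cite{CY26} excluded $M+1$ points for weighted designs of odd strength at least $5$ on $S^2$. For odd $t$, Boyvalenkov, Danev, and Nikova \cite{BDN99} excluded many odd cardinalities. To our knowledge, no bound better than $M+2$ has been published for fixed $t$ and $d\to\infty$.

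In this paper we show that the excess $s=|X|-M$ grows like a power of $d$ whose exponent is proportional to $t$. For fixed $t$ and all sufficiently large $d$, every weighted $t$-design satisfies
\[
s>d^{\lfloor t/14\rfloor-4}\quad\text{if }t\ge56,
\qquad\qquad
s>d^{\lfloor t/10\rfloor-5}\quad\text{if $t\ge51$ is odd}.
\]
For $t\ge1500$ we obtain $s>M^{1/7}$, and $s>M^{1/5}$ if $t$ is odd (Theorem~\ref{thm:main}). We do not determine the order of magnitude of the minimum size. The method says nothing for $t\le50$, and the threshold for $d$ is not effective.

The proofs in \cite{BD79,GN26} use the fact that, for $s\le1$, the inner products of the design are zeros of explicit polynomials. In \cite{GN26} this is combined with the integrality theorem of Larman, Rogers, and Seidel \cite{LRS77}, in the form due to Nozaki \cite{N11}; we call it the LRS theorem. It was applied to minimal cubature formulas in \cite{HNSV12}. For larger $s$ the inner products only cluster near $e$ values. The clusters still define $e$ graphs, but our approximation to the bulk of the spectrum of each graph has an error of order $\sqrt s$. This is too large to detect integrality.

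Our main observation is that suitable integer combinations of the $e$ adjacency matrices behave much better. If the coefficient vector is close to a certain real subspace, then the main error term is a matrix of small rank, and integrality reappears. We find such coefficient vectors by the geometry of numbers. The outcome is an integer vector that approximates a subspace, depending algebraically on $d$, too well to be compatible with Schmidt's subspace theorem.

Section~\ref{sect:prelim} collects notation and the results that we quote. Section~\ref{sect:struct} describes designs whose size is close to $M$. Section~\ref{sect:lrs} proves the approximate LRS theorem, and Section~\ref{sect:dio} contains the Diophantine argument. The lower bounds are deduced in Section~\ref{sect:main}.

\section{Preliminaries}\label{sect:prelim}

Throughout, $t$ is fixed, $e=\lfloor t/2\rfloor\ge24$, and $d$ is large in terms of $t$. Constants implied by $O$ and $\ll$ never depend on $d$ or on the design. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm F}$ for the operator and Frobenius norms, and $y_+=\max(y,0)$.

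Let $\Hom_k$ be the space of homogeneous polynomials of degree $k$, restricted to $S^{d-1}$, with the inner product of $L^2(\mu)$. Let $C_k$ be the Gegenbauer polynomial with parameter $d/2$:
\begin{equation}\label{eq:geg}
C_k(v)=\sum_{0\le l\le k/2}(-1)^l\,
\frac{d(d+2)\cdots(d+2k-2l-2)}{2^l\,l!\,(k-2l)!}\,v^{k-2l}.
\end{equation}

\begin{theorem}[Addition formula, see \cite{DGS77}]\label{thm:add}
If $\{\varphi_i\}$ is an orthonormal basis of $\Hom_k$, then $\sum_i\varphi_i(x)\varphi_i(y)=C_k(\ip xy)$ for $x,y\in S^{d-1}$. In particular, $C_k(1)=\binom{d+k-1}{k}$.
\end{theorem}

Define polynomials $R$, $U$, and $T$ by
\[
\begin{array}{lll}
R=C_e+C_{e-1},&U=R&\text{if $t$ is even},\\[2pt]
R=C_e,&U=(1+v)R&\text{if $t$ is odd},
\end{array}
\qquad\qquad T=(1-v)U.
\]
Then $U(1)=M$ in both cases. The function $R(\ip xy)$ is the reproducing kernel of $\Hom_e\oplus\Hom_{e-1}$ if $t$ is even, and of $\Hom_e$ if $t$ is odd.

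For a polynomial $f$ and a finite set $Y\subset S^{d-1}$, let $f[Y]$ be the matrix $(f(\ip xy))_{x,y\in Y}$. Rank is submultiplicative under entrywise products. Hence
\begin{equation}\label{eq:rank}
\rank\,(fg)[Y]\le\rank f[Y]\cdot\rank g[Y],
\qquad
\rank f[Y]\le 2d^{\deg f}.
\end{equation}

Let
\[
H_k(z)=\sum_{0\le l\le k/2}(-1)^l\frac{k!}{2^l\,l!\,(k-2l)!}\,z^{k-2l}
\]
be the monic Hermite polynomial. It satisfies $H_k'=kH_{k-1}$. Let $\xi_1>\dots>\xi_e$ be the zeros of $H_e$. Put $i'=e+1-i$, so that $\xi_{i'}=-\xi_i$, and put
\[
n=\lfloor e/2\rfloor,\qquad \K=\Q(\xi_1,\dots,\xi_e)\subset\R,\qquad \Gamma=\operatorname{Gal}(\K/\Q).
\]
The numbers $\xi_1^2/2,\dots,\xi_n^2/2$ are the zeros of the Laguerre polynomial $L_n^{(-1/2)}$ if $e$ is even, and of $L_n^{(1/2)}$ if $e$ is odd.

\begin{theorem}[Schur \cite{S31}, Laishram \cite{La14}]\label{thm:schur}
For $n\ge12$, the polynomials $L_n^{(\pm1/2)}$ have Galois group $S_n$ over $\Q$. Thus $\Gamma$ induces every permutation of the pairs $\{\xi_i,-\xi_i\}$, $1\le i\le n$.
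\end{theorem}

\begin{theorem}[Subspace theorem, Schmidt \cite{Sc80}]\label{thm:subspace}
Let $N\ge2$ and $\varepsilon>0$. Let $L_1,\dots,L_N$ be linearly independent linear forms in $N$ variables with real algebraic coefficients. Then the nonzero $\mathbf x\in\Z^N$ with $|L_1(\mathbf x)\cdots L_N(\mathbf x)|<|\mathbf x|^{-\varepsilon}$ lie in finitely many proper subspaces of $\Q^N$.
\end{theorem}

\begin{lemma}\label{lem:basis}
Let $\Lambda$ be a lattice of rank $m$ with a Euclidean norm $\|\cdot\|$, and let $\|\cdot\|^*$ be the dual norm. Then $\Lambda$ has a basis $\beta^{(1)},\dots,\beta^{(m)}$ whose dual basis $\psi_1,\dots,\psi_m$ satisfies $\|\beta^{(i)}\|\,\|\psi_i\|^*\le2^{m^2}$ for all $i$.
\end{lemma}

\begin{proof}
A reduced basis satisfies $\prod_i\|\beta^{(i)}\|\le2^{m(m-1)/4}\det\Lambda$ \cite{LLL82}. The number $\|\psi_i\|^*\det\Lambda$ is the volume spanned by the vectors $\beta^{(l)}$ with $l\ne i$, so it is at most $\prod_{l\ne i}\|\beta^{(l)}\|$.
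\end{proof}

\section{The structure of designs close to the Fisher-type bound}\label{sect:struct}

Let $(X,w)$ be a weighted $t$-design, and put $s=|X|-M$. We use the diagonal matrices $W=\operatorname{diag}(\sqrt{w_x})$ and $D_i=\operatorname{diag}(x_i)$, $1\le i\le d$, indexed by $X$. Note that $\sum_iD_i^2=I$. Put
\[
\Pi=W\,R[X]\,W,\qquad Z=I-W\,U[X]\,W.
\]

For even $t$ and equal weights, the next lemma is the duality of Mimura \cite{M90} as used in \cite{GN26,SP26}. For odd $t$ it rests on the parity argument behind M\"oller's bound \cite{Mo79}.

\begin{lemma}\label{lem:Z}
The matrix $\Pi$ is the orthogonal projection onto a subspace $\PP\subset\R^X$ of dimension $R(1)$. If $t$ is odd, then $D_i\PP\subset\PP^\perp$ for all $i$. For every $t$ we have $0\preceq Z\preceq I$ and $\tr Z=s$. If $t$ is even, then $\rank Z=s$.
\end{lemma}

\begin{proof}
Let $\{\varphi_l\}$ be an orthonormal basis of the space with reproducing kernel $R$, and let $V=(\sqrt{w_x}\,\varphi_l(x))_{x,l}$. The design condition gives $V^{\mathsf T}V=I$, and Theorem~\ref{thm:add} gives $\Pi=VV^{\mathsf T}$. This proves the first assertion. Also $\tr Z=|X|-U(1)\sum_xw_x=s$. If $t$ is even, then $Z=I-\Pi$ is a projection, and we are done.

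Let $t$ be odd. Each $x_i\varphi_l\varphi_{l'}$ is an odd polynomial of degree $t$, so $V^{\mathsf T}D_iV=0$. This means that $D_i\PP\subset\PP^\perp$. The matrix $\Pi'=\sum_iD_i\Pi D_i$ therefore vanishes on $\PP$, and $0\preceq\Pi'\preceq\sum_iD_i^2=I$. Hence $0\preceq\Pi+\Pi'\preceq I$. Since $\Pi'_{xy}=\ip xy\,\Pi_{xy}$, we have $Z=I-\Pi-\Pi'$.
\end{proof}

For odd $t$ we do not assume that $X$ is antipodal, and we have no bound for the rank of $Z$. The following substitute holds for both parities.

\begin{lemma}\label{lem:T}
We have $\rank T[X]\le2sd^2$.
\end{lemma}

\begin{proof}
If $t$ is even, then $W\,T[X]\,W=\sum_iD_iZD_i-Z$, which has rank at most $(d+1)s$.

Let $t$ be odd. After a rotation of $X$, every $D_i$ is invertible. Fix $i$ and $k$, and put $\Delta=D_i^{-1}D_k$. Both $D_i\PP$ and $D_k\PP$ lie in $\PP^\perp$, which has dimension $\dim\PP+s$. Hence the vectors $f\in\PP$ with $\Delta f\in\PP$ form a subspace of codimension at most $s$ in $\PP$. So $G=(I-\Pi)\Delta\Pi$ has rank at most $s$. It follows that
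\[
D_k\Pi D_i-D_i\Pi D_k=D_i(\Delta\Pi-\Pi\Delta)D_i=D_i(G-G^{\mathsf T})D_i
\]
has rank at most $2s$. The $(x,y)$ entry of
\[
\sum_{i,k}D_k\,(D_k\Pi D_i-D_i\Pi D_k)\,D_i
\]
is $(1-\ip xy^2)\Pi_{xy}$. Thus this sum equals $W\,T[X]\,W$, and the lemma follows.
\end{proof}

From now on, $\sigma$ is a fixed integer with $0\le\sigma<e/3$.

\begin{lemma}\label{lem:Y}
Suppose that $s\le d^\sigma$. Then there is a subset $Y\subset X$ with $|Y|\ge M/4$ such that
\[
|R(\ip xy)|\le8s\quad(x,y\in Y,\ x\ne y),
\qquad
\sum_{x,y\in Y,\ x\ne y}R(\ip xy)^2\le16M^2s.
\]
\end{lemma}

\begin{proof}
The diagonal entries $Z_{xx}=1-Mw_x$ are nonnegative and sum to $s$. So the set $X'=\{x:Z_{xx}\le2s/M\}$ has at least $M/2$ points. For $x\in X'$ we have $w_x\ge1/(2M)$, because $s=o(M)$. Hence $|U(\ip xy)|\le2M|Z_{xy}|$ for distinct $x,y\in X'$. Now $Z_{xy}^2\le Z_{xx}Z_{yy}$ and $\|Z\|_{\rm F}^2\le\tr Z=s$. Therefore
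\[
|U(\ip xy)|\le4s\quad(x,y\in X',\ x\ne y),
\qquad
\sum_{x,y\in X',\ x\ne y}U(\ip xy)^2\le4M^2s.
\]
If $t$ is even, take $Y=X'$.

Let $t$ be odd. By \eqref{eq:geg}, $|R(v)|\gg d^e$ for $1/2\le|v|\le1$. So if $x,y\in X'$ are distinct and $|\ip xy|\ge1/2$, then $\ip xy=-1+O(d^{\sigma-e})$. A point cannot have two such partners, since their inner product would be close to $1$. Delete one point from each such pair, and call the remaining set $Y$. On pairs of distinct points of $Y$ we have $|R|\le2|U|$.
\end{proof}

\section{An approximate LRS type theorem}\label{sect:lrs}

\subsection{Integer matrices close to a scalar plus a matrix of small rank}

The LRS theorem rests on the fact that an eigenvalue of an integer matrix is an integer if its multiplicity is large. We need a stable form of this. The product of the nonzero eigenvalues is used in a similar way by L\"uck \cite{Lu94}.

\begin{lemma}\label{lem:cluster}
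Let $A$ be a symmetric integer matrix of order $N$, and let $\kappa\in\R$. Let $B$ be a real matrix of rank at most $r$. Suppose that
\[
\|A+\kappa I-B\|_{\rm F}\le\delta\sqrt N,\qquad \delta\le\frac16,\qquad
r\log\bigl(\|A\|_{\rm op}+|\kappa|+2\bigr)\le\frac N7 .
\]
Then $\dist(\kappa,\Z)\le2\delta$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A+\kappa I$, ordered by decreasing absolute value. By the Eckart--Young theorem, $\sum_{i>r}\lambda_i^2\le\delta^2N$. Let $k$ be an integer nearest to $\kappa$, put $\theta=k-\kappa$, and suppose that $|\theta|>2\delta$.

At most $N/4$ indices $i>r$ satisfy $\lambda_i=-\theta$. The last hypothesis gives $r\le N/4$. So the set $S=\{i>r:\lambda_i+\theta\ne0\}$ has at least $N/2$ elements. By the Cauchy--Schwarz inequality, the mean of $|\lambda_i+\theta|$ over $S$ is at most $1/2+\sqrt2\,\delta<3/4$. Hence
\[
\prod_{i\in S}|\lambda_i+\theta|\le(3/4)^{N/2}.
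\]
The numbers $\lambda_i+\theta$ are the eigenvalues of the integer matrix $A+kI$. The product of the nonzero ones is a nonzero integer, since up to sign it is a coefficient of the characteristic polynomial. The nonzero ones with $i\le r$ contribute at most $\exp(N/7)$ to its absolute value. Thus $1\le(3/4)^{N/2}\exp(N/7)$. This is false, because $\frac12\log\frac43>\frac17$.
\end{proof}

\subsection{Interpolation at the zeros of $R$}

We rescale by $u=d^{-1/2}$ and put
\[
P(u,z)=e!\,u^eR(uz),\qquad \widetilde P(u,z)=e!\,u^eT(uz).
\]
Thus $\widetilde P=(1-uz)P$ for even $t$, and $\widetilde P=(1-u^2z^2)P$ for odd $t$. We often omit the argument $u$, and a prime on a polynomial denotes $\partial/\partial z$. By \eqref{eq:geg}, $k!\,u^kC_k(uz)$ is a polynomial in $u^2$ and $z$ over $\Q$, and it equals $H_k(z)$ at $u=0$. Hence $P\in\Q[u,z]$, and
\begin{equation}\label{eq:P}
P(u,z)=H_e(z+\eta u)+O(u^2),\qquad P(-u,-z)=(-1)^eP(u,z),
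\end{equation}
where $\eta=1$ for even $t$ and $\eta=0$ for odd $t$. If $t$ is odd, then $P$ is even in $u$.

The zeros of $H_e$ are simple. So the zeros of $P$ are power series $z_i(u)\in\K[[u]]$ with $z_i(0)=\xi_i$. They are algebraic over $\Q(u)$ and converge for small $u$. By \eqref{eq:P}, $z_i(-u)=-z_{i'}(u)$.

For $\beta\in\R^e$, let $F_\beta$ and $Q_\beta$ be the polynomials in $z$ of degree at most $e-1$ with
\[
F_\beta(z_i)=\beta_i,\qquad Q_\beta(z_i)=-\frac{F_\beta'(z_i)}{\widetilde P'(z_i)}\qquad(1\le i\le e).
\]
Their coefficients are linear in $\beta$ and regular at $u=0$, so they are $O(|\beta|)$. The polynomial $\Phi_\beta=F_\beta+\widetilde PQ_\beta$ satisfies
\begin{equation}\label{eq:hermite}
\Phi_\beta(z_i)=\beta_i,\qquad \Phi_\beta'(z_i)=0\qquad(1\le i\le e).
\end{equation}
We define linear forms $\kappa$ and $q_0,\dots,q_{e-1}$ by
\[
\kappa(\beta)=F_\beta(1/u),\qquad Q_\beta(z)=\sum_{l=0}^{e-1}q_l(\beta)z^l.
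\]
The coefficients of $\kappa$ are the LRS ratios $\prod_{l\ne i}(1-\alpha_l)/(\alpha_i-\alpha_l)$ of the zeros $\alpha_i=uz_i$ of $R$.

To obtain series in $1/d$ rather than in $u$, we restrict these forms to the lattice
\[
\Lambda=\{\beta\in\Z^e:\ \beta_i=\beta_{i'}\text{ for all }i,\ \ \beta_1+\dots+\beta_n=0,\ \ \beta_{n+1}=0\text{ if $e$ is odd}\}.
\]
Its rank is $m=n-1$. From now on, $\kappa$ and $q_l$ are regarded as forms on $\Lambda\otimes\R$. We fix a basis of $\Lambda$ and use it to identify linear forms with vectors of length $m$. The dual lattice $\Lambda^*$ is then $\Z^m$.

Let $\LL$ be the field of those Laurent series in $1/d$ over $\K$ that are algebraic over $\Q(d)$. Each of them converges for large $d$, and $\Gamma$ acts on $\LL$ coefficientwise. Each $\tau\in\Gamma$ permutes the $\xi_i$. It therefore permutes the coordinates of $\Z^e$, and this permutation $\pi_\tau$ preserves $\Lambda$. Let $g_\tau\in GL_m(\Z)$ be the map $\phi\mapsto\phi\circ\pi_\tau$ on linear forms.

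\begin{lemma}\label{lem:forms}
The following hold.
\begin{enumerate}
\item The forms $\kappa$ and $u^{e+l}q_l$ belong to $\LL^m$. If $t$ is odd, then $q_l=0$ unless $l\equiv e\pmod2$.
\item If $\phi$ is one of the forms in \textup{(1)}, then $\tau\phi=g_\tau\phi$ for all $\tau\in\Gamma$.
\item We have $d^{e/2-1}\ll|\kappa|\ll d^{e/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta\in\Lambda$. Since $\beta_i=\beta_{i'}$ and $z_i(-u)=-z_{i'}(u)$, uniqueness of interpolation gives
\[
F_\beta(-u,-z)=F_\beta(u,z),\qquad Q_\beta(-u,-z)=(-1)^eQ_\beta(u,z).
\]
So $\kappa(\beta)$ and $u^{e+l}q_l(\beta)$ are even in $u$. If $t$ is odd, then $Q_\beta$ is itself even in $u$. This forces $q_l(\beta)=0$ when $e+l$ is odd.

(2) If $\tau\xi_i=\xi_l$, then $\tau z_i$ is the zero of $P$ with constant term $\xi_l$, so $\tau z_i=z_l$. Hence $\tau F_\beta=F_{\pi_\tau\beta}$ and $\tau Q_\beta=Q_{\pi_\tau\beta}$ for $\beta\in\Lambda$.

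(3) By \eqref{eq:P}, $z_i=\xi_i-\eta u+O(u^2)$ and $P'(z_i)=H_e'(\xi_i)+O(u^2)$. For fixed $\beta$, Lagrange's formula gives
\[
\kappa(\beta)=uP(1/u)\sum_i\frac{\beta_i}{(1-uz_i)P'(z_i)}
=uP(1/u)\Bigl(\sum_i\beta_i\,\frac{1+u\xi_i}{H_e'(\xi_i)}+O(u^2)\Bigr).
\]
Here $P(1/u)=e!\,u^eR(1)\sim d^{e/2}$, and the upper bound follows. For the lower bound, take $\beta_1=\beta_{1'}=1$, $\beta_2=\beta_{2'}=-1$, and all other coordinates zero. The last sum is then
\[
\frac2{H_e'(\xi_1)}-\frac2{H_e'(\xi_2)}\quad(e\text{ odd}),
\qquad
u\Bigl(\frac{2\xi_1}{H_e'(\xi_1)}-\frac{2\xi_2}{H_e'(\xi_2)}\Bigr)\quad(e\text{ even}).
\]
Both expressions are nonzero, because $H_e'(\xi_1)>0>H_e'(\xi_2)$ and $\xi_1>\xi_2>0$.
\end{proof}

\subsection{The integrality condition}

Put
\[
a=\frac\sigma2,\qquad b=\frac{e-3\sigma}2,\qquad
\mathcal I=\{e-\sigma-2,\dots,e-1\}.
\]
We give $\Lambda\otimes\R$ the Euclidean norm
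\[
\|\beta\|^2=d^{-2b}|\beta|^2+d^{2a}\sum_{l\in\mathcal I}q_l(\beta)^2 .
\]
A vector that is short in this norm may have large coordinates, but it must lie very close to the common kernel of the forms $q_l$, $l\in\mathcal I$.

\begin{proposition}\label{prop:lrs}
There is a constant $c_0>0$ with the following property. Suppose that a weighted $t$-design in $S^{d-1}$ with $s\le d^\sigma$ exists. Then
\[
\dist(\kappa(\beta),\Z)\ll\|\beta\|
\qquad\text{for all $\beta\in\Lambda$ with $\|\beta\|\le c_0$.}
\]
\end{proposition}

\begin{proof}
Let $Y$ be as in Lemma~\ref{lem:Y}, and put $N=|Y|\asymp d^e$. For $x,y\in Y$, put $z_{xy}=\ip xy/u$ and $\rho_{xy}=P(z_{xy})$. By Lemma~\ref{lem:Y}, $|\rho_{xy}|\ll d^{\sigma-e/2}$ for $x\ne y$, and
\begin{equation}\label{eq:moments}
\sum_{x\ne y}\rho_{xy}^2\ll Nd^{\sigma}=Nd^{2a},
\qquad
\sum_{x\ne y}\rho_{xy}^4\ll Nd^{3\sigma-e}=Nd^{-2b}.
\end{equation}
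The zeros $z_i$ are separated by a positive constant. So for $x\ne y$ there is a unique zero $z_{i(x,y)}$ nearest to $z_{xy}$, and
\[
|z_{xy}-z_{i(x,y)}|\ll|\rho_{xy}|=o(1).
\]
Let $A$ be the symmetric integer matrix with zero diagonal and with $A_{xy}=\beta_{i(x,y)}$ for $x\ne y$.

Write $Q_\beta=Q^{\rm lo}+Q^{\rm hi}$, where $Q^{\rm hi}=\sum_{l\in\mathcal I}q_l(\beta)z^l$. Define a matrix $B$ by
\[
B_{xy}=F_\beta(z_{xy})+\widetilde P(z_{xy})\,Q^{\rm lo}(z_{xy})\qquad(x,y\in Y).
\]
We have $\deg F_\beta\le e-1$ and $\deg Q^{\rm lo}\le e-\sigma-3$. So \eqref{eq:rank} and Lemma~\ref{lem:T} give
\[
\rank B\ll d^{e-1}+sd^2\cdot d^{e-\sigma-3}\ll d^{e-1}.
\]

Since $z_{xx}=1/u$ and $\widetilde P(1/u)=0$, every diagonal entry of $B$ equals $\kappa(\beta)$. For $x\ne y$ we have $B_{xy}=\Phi_\beta(z_{xy})-\widetilde P(z_{xy})Q^{\rm hi}(z_{xy})$. By \eqref{eq:hermite} and Taylor's formula,
\[
|A_{xy}-B_{xy}|\ll|\beta|\,\rho_{xy}^2+|\rho_{xy}|\sum_{l\in\mathcal I}|q_l(\beta)|.
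\]
Together with \eqref{eq:moments}, this gives
\[
\|A+\kappa(\beta)I-B\|_{\rm F}\le c_1\|\beta\|\sqrt N
\]
for some constant $c_1\ge1$.

Take $c_0=1/(6c_1)$. If $\|\beta\|\le c_0$, then $|\beta|\le d^b$, so $\|A\|_{\rm op}$ and $|\kappa(\beta)|$ are $d^{O(1)}$. Since $d^{e-1}\log d=o(N)$, Lemma~\ref{lem:cluster} applies with $\delta=c_1\|\beta\|$.
\end{proof}

The next theorem turns the existence of a design into a purely Diophantine statement about $d$.

\begin{theorem}\label{thm:vector}
Suppose that a weighted $t$-design in $S^{d-1}$ with $s\le d^\sigma$ exists. Then there is a nonzero vector $k\in\Z^m$ of the form
\begin{equation}\label{eq:k}
k=\epsilon\kappa+\sum_{l\in\mathcal I}y_lq_l+\phi,
\qquad
\epsilon\in\{0,1\},\quad |y_l|\ll d^a,\quad|\phi|\ll d^{-b},
\end{equation}
with $y_l\in\R$ and $\phi\in\R^m$.
\end{theorem}

\begin{proof}
By the definition of $\|\cdot\|$, every linear form of dual norm $O(1)$ can be written as $\sum_ly_lq_l+\phi$ with $y_l$ and $\phi$ as in \eqref{eq:k}. So it suffices to find a nonzero $k\in\Lambda^*$ and $\epsilon\in\{0,1\}$ with $\|k-\epsilon\kappa\|^*\ll1$. Take the bases $\beta^{(i)}$ and $\psi_i$ of Lemma~\ref{lem:basis}.

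If $\|\beta^{(i)}\|>c_0$ for some $i$, then $\|\psi_i\|^*\ll1$. In this case we take $k=\psi_i$ and $\epsilon=0$.

Otherwise Proposition~\ref{prop:lrs} gives integers $k_i$ with $|k_i-\kappa(\beta^{(i)})|\ll\|\beta^{(i)}\|$. Take $k=\sum_ik_i\psi_i$ and $\epsilon=1$. Then
\[
\|k-\kappa\|^*\le\sum_i|k_i-\kappa(\beta^{(i)})|\,\|\psi_i\|^*\ll1 .
\]
In particular, $|k-\kappa|\ll d^a$. Since $a<e/2-1$, Lemma~\ref{lem:forms}\,(3) shows that $k\ne0$.
\end{proof}

\section{Integer vectors close to a moving subspace}\label{sect:dio}

Let $\OO\subset\LL$ be the subring of series without positive powers of $d$. It is a discrete valuation ring, and each of its elements has a value at $d=\infty$. For a subspace $\B\subset\LL^m$, let $\overline\B\subset\K^m$ be the set of values at infinity of the vectors in $\B\cap\OO^m$. The module $\B\cap\OO^m$ is a direct summand of $\OO^m$. Therefore
\[
\dim\overline\B=\dim\B,\qquad \overline{\B^\perp}=\overline\B^{\,\perp},
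\]
where $\perp$ refers to the standard bilinear pairing. In the same way, a subspace $\V\subset\Q(d)^m$ has a limit $\overline\V\subset\Q^m$ of the same dimension.

\subsection{Linear forms depending on $d$}

The subspace theorem with moving targets of Ru and Vojta \cite{RV97} requires the logarithmic height of the targets to be negligible compared with that of the solutions. Here both have order $\log d$. We deal with this by a dimension count of Pad\'e type, using a filtration in the manner of Corvaja and Zannier \cite{CZ04}.

\begin{lemma}\label{lem:pade}
Let $\ell_1,\dots,\ell_r\in\OO^r$ have linearly independent values at infinity, and let $\gamma_1,\dots,\gamma_r\in\R$. Suppose that
\begin{equation}\label{eq:pade}
\sum_{i=1}^r(h+g+\gamma_i)_+^2<2rhg
\end{equation}
for some integer $h\ge2$ and some real $g>0$. For $d$ in an infinite set of positive integers, let $k_d\in\Z^r$ be nonzero vectors with $|\ell_i(d)\cdot k_d|\ll d^{\gamma_i}$ for all $i$. Then there is a nonzero $p\in\Q[d]^r$ such that $p(d)\cdot k_d=0$ for infinitely many $d$.
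\end{lemma}

\begin{proof}
Let $V$ be the $\K$-space of vectors $p\in\K[d]^r$ whose entries have degree less than $h$. It has dimension $rh$. The $\ell_i$ form a basis of $\OO^r$. So $p=\sum_ic_i(p)\ell_i$, where $c_i(p)\in d^{h-1}\OO$ depends $\K$-linearly on $p$.

For real $\theta$, let $V_\theta$ consist of those $p\in V$ such that, for each $i$, the series $c_i(p)$ involves only powers $d^l$ with $l\le\theta-\gamma_i$. If $p\in V_\theta$, then $|p(d)\cdot k_d|\ll d^\theta$. The space $V_\theta$ is defined by the vanishing of the coefficients of $d^l$ in $c_i(p)$ for $\theta-\gamma_i<l\le h-1$. Hence
\[
\codim V_\theta\le\sum_i(h+\gamma_i-\theta)_+ .
\]

The spaces $V_\theta$ form a chain. Choose a basis $p_1,\dots,p_{rh}$ of $V$ that contains a basis of each $V_\theta$ with $\theta\ge-g$. Let $\theta_\nu$ be the least $\theta\ge-g$ with $p_\nu\in V_\theta$. Then
\[
\sum_\nu(\theta_\nu+g)=\int_{-g}^\infty\codim V_\theta\,d\theta
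\le\frac12\sum_i(h+g+\gamma_i)_+^2<rhg .
\]
Thus $\sum_\nu\theta_\nu<0$.

Let $\mathbf x_d=(k_d,\,dk_d,\,\dots,\,d^{h-1}k_d)\in\Z^{rh}$. Then $p_\nu(d)\cdot k_d=L_\nu(\mathbf x_d)$, where $L_1,\dots,L_{rh}$ are linearly independent linear forms with constant coefficients in $\K$. We have
\[
\prod_\nu|L_\nu(\mathbf x_d)|\ll d^{\sum_\nu\theta_\nu},\qquad 1\le|\mathbf x_d|\le d^{O(1)} .
\]
So the product is less than $|\mathbf x_d|^{-\varepsilon}$ for a fixed $\varepsilon>0$ and all large $d$. By Theorem~\ref{thm:subspace}, one rational hyperplane contains infinitely many of the $\mathbf x_d$. Its equation is the required relation.
\end{proof}

\subsection{Galois symmetry}

We now treat the exceptional relations allowed by Lemma~\ref{lem:pade}. The next lemma is the usual uniqueness argument for a maximal destabilizing subspace; compare \cite{FW94}.

\begin{lemma}\label{lem:stable}
Let $\mathcal C\subset\K^m$ be a subspace with $\tau\mathcal C=g_\tau\mathcal C$ for all $\tau\in\Gamma$. Then every subspace $E\subset\Q^m$ satisfies
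\[
\dim\bigl((E\otimes\K)\cap\mathcal C\bigr)\le\frac{\dim\mathcal C}{m}\,\dim E .
\]
\end{lemma}

\begin{proof}
Write $f(E)$ for the left-hand side. Let $\omega$ be the maximum of $f(E)/\dim E$ over all nonzero $E$, and call $E$ extremal if $f(E)=\omega\dim E$. We have
\[
f(E+E')+f(E\cap E')\ge f(E)+f(E'),
\]
so a sum of extremal subspaces is extremal.

Each $\tau\in\Gamma$ preserves $E\otimes\K$. Hence
\[
f(E)=\dim\bigl((E\otimes\K)\cap\tau\mathcal C\bigr)=\dim\bigl((E\otimes\K)\cap g_\tau\mathcal C\bigr)=f(g_\tau^{-1}E).
\]
So the sum of all extremal subspaces is a nonzero extremal subspace invariant under every $g_\tau$. By Theorem~\ref{thm:schur}, the $g_\tau$ form the standard representation of $S_n$ of degree $n-1$, which is irreducible. Therefore $\Q^m$ is extremal, and $\omega=\dim\mathcal C/m$.
\end{proof}

Put
\[
J=\begin{cases}\sigma+2&\text{if $t$ is even},\\ \sigma/2+1&\text{if $t$ is odd}.\end{cases}
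\]
By Lemma~\ref{lem:forms}\,(1), at most $J$ of the forms $q_l$ with $l\in\mathcal I$ are nonzero.

\begin{proposition}\label{prop:finite}
Suppose that
\begin{equation}\label{eq:cond}
4(2e-3\sigma)^2+4J(e-2\sigma)^2<(e-3)\bigl((e-3\sigma)^2-4\bigr).
\end{equation}
Then, for any fixed implied constants, only finitely many $d$ admit a nonzero $k\in\Z^m$ of the form \eqref{eq:k}.
\end{proposition}

\begin{proof}
Suppose that such vectors $k_d$ exist for all $d$ in an infinite set $\mathcal D$. Define subspaces of $\LL^m$ by
\[
\B_1=\LL\kappa,\qquad \B_2=\B_1+\sum_{l\in\mathcal I}\LL\,u^{e+l}q_l .
\]
Then $\dim\B_1=1$ and $\dim\B_2\le J+1$. By Lemma~\ref{lem:forms}\,(2), both $\overline{\B_1}$ and $\overline{\B_2}$ satisfy the hypothesis of Lemma~\ref{lem:stable}. By \eqref{eq:k} and Lemma~\ref{lem:forms}\,(3), every fixed $\ell\in\OO^m$ satisfies
\begin{equation}\label{eq:sizes}
|\ell(d)\cdot k_d|\ll
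\begin{cases}
d^{e/2}&\text{in all cases},\\
d^{a}&\text{if }\ell\in\B_1^\perp,\\
d^{-b}&\text{if }\ell\in\B_2^\perp.
\end{cases}
\end{equation}

\emph{Step 1: removing relations.}
Let $\mathcal R$ be the space of all $p\in\Q(d)^m$ such that $p(d)\cdot k_d=0$ for all but finitely many $d\in\mathcal D$. Passing to an infinite subset of $\mathcal D$ can only enlarge $\mathcal R$. We may therefore assume that no such passage changes $\mathcal R$. Put $\V=\mathcal R^\perp$ and $r=\dim\V$. Since $k_d\ne0$, we have $r\ge1$.

After reordering the coordinates, $\overline\V$ projects isomorphically onto the first $r$ of them. Then $\V$ is spanned by the columns of an $m\times r$ matrix $\Psi$ over $\Q(d)\cap\OO$ whose top $r\times r$ block is the identity. The columns of $\Psi(\infty)$ form a basis of $\overline\V$. Let $k_d'\in\Z^r$ consist of the first $r$ coordinates of $k_d$. For large $d\in\mathcal D$ we have $k_d=\Psi(d)k_d'$, so $k_d'\ne0$.

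No nonzero $p\in\Q[d]^r$ satisfies $p(d)\cdot k_d'=0$ for infinitely many $d\in\mathcal D$. Indeed, the vector $(p,0)$ would then lie in $\mathcal R$, but it is not orthogonal to $\V$.

\emph{Step 2: choosing linear forms.}
For $\nu=1,2$, let $f_\nu=\dim\bigl((\overline\V\otimes\K)\cap\overline{\B_\nu}\bigr)$. Then $f_1\le f_2$, and Lemma~\ref{lem:stable} gives
\[
f_1\le\frac rm,\qquad f_2\le\frac{(J+1)r}m .
\]
As $\ell$ runs over $\B_\nu^\perp\cap\OO^m$, the values at infinity of the vectors $\Psi^{\mathsf T}\ell$ fill a subspace of $\K^r$ of dimension $r-f_\nu$. The subspace for $\nu=2$ is contained in the one for $\nu=1$.

We can therefore choose $r$ vectors $\ell_i=\Psi^{\mathsf T}\ell$ whose values at infinity are independent, taking $r-f_2$ of the $\ell$ from $\B_2^\perp\cap\OO^m$, another $f_2-f_1$ from $\B_1^\perp\cap\OO^m$, and the last $f_1$ from $\OO^m$. By \eqref{eq:sizes}, $|\ell_i(d)\cdot k_d'|\ll d^{\gamma_i}$, where $\gamma_i$ equals $-b$, $a$, and $e/2$ in these three cases.

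\emph{Step 3: applying Lemma~\ref{lem:pade}.}
Dividing \eqref{eq:cond} by $16$ and using $m\ge(e-3)/2$, we get
\begin{equation}\label{eq:cond2}
(b+e/2)^2+J(a+b)^2<\frac{m(b^2-1)}2 .
\end{equation}
The left-hand side exceeds $eb$ and the right-hand side is less than $eb^2/4$, so $b>4$. Let $h$ be an integer nearest to $b/2$, and put $g=b-h$. Then $h\ge2$, $g>0$, and $hg\ge(b^2-1)/4$. The forms with $\gamma_i=-b$ contribute nothing to \eqref{eq:pade}. Using $a\le e/2$ and then \eqref{eq:cond2}, we obtain
\begin{align*}
\sum_i(h+g+\gamma_i)_+^2
&=f_1\bigl((b+e/2)^2-(a+b)^2\bigr)+f_2(a+b)^2\\
&\le\frac rm\bigl((b+e/2)^2+J(a+b)^2\bigr)<2rhg .
\end{align*}
Lemma~\ref{lem:pade} now gives a relation for the vectors $k_d'$. This contradicts Step 1.
\end{proof}

\section{Lower bounds for spherical designs}\label{sect:main}

\begin{theorem}\label{thm:main}
For each $t$ there is a number $d_0(t)$ such that the following hold for every $d\ge d_0(t)$ and every weighted spherical $t$-design $X\subset S^{d-1}$, where $M=M_t(d)$.
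\begin{enumerate}
\item If $t\ge56$, then $|X|>M+d^{\lfloor t/14\rfloor-4}$.
\item If $t\ge51$ is odd, then $|X|>M+d^{\lfloor t/10\rfloor-5}$.
\item If $t\ge1500$, then $|X|>M+M^{1/7}$. If in addition $t$ is odd, then $|X|>M+M^{1/5}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be an integer with $0\le\sigma<e/3$ that satisfies \eqref{eq:cond}. By Theorem~\ref{thm:vector} and Proposition~\ref{prop:finite}, we have $|X|>M+d^\sigma$ for all large $d$. It remains to choose $\sigma$.

For either parity, $J\le\sigma+2$. Write $e=7\sigma+c$. With $\sigma+2$ in place of $J$, the right-hand side of \eqref{eq:cond} minus the left-hand side is
\begin{equation}\label{eq:even}
12\sigma^3+(32c-732)\sigma^2+(11c^2-280c-28)\sigma+(c^3-27c^2-4c+12).
\end{equation}
All coefficients are positive when $c\ge28$. So we may take $\sigma=\lfloor e/7\rfloor-4=\lfloor t/14\rfloor-4$. This proves (1).

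For odd $t$, write $e=5\sigma+c$. With $J=\sigma/2+1$, the same difference is
\begin{equation}\label{eq:odd}
2\sigma^3+(12c-244)\sigma^2+(7c^2-148c-20)\sigma+(c^3-23c^2-4c+12).
\end{equation}
All coefficients are positive when $c\ge25$. So we may take $\sigma=\lfloor e/5\rfloor-5=\lfloor t/10\rfloor-5$. This proves (2).

Now let $t\ge1500$. For $\sigma=\lceil e/7\rceil$ we have $-6\le c\le0$ and $\sigma\ge108$. Then \eqref{eq:even} is at least
\[
12\sigma^3-924\sigma^2-28\sigma-1176>0 .
\]
For odd $t$ and $\sigma=\lceil e/5\rceil$ we have $-4\le c\le0$ and $\sigma\ge150$. Then \eqref{eq:odd} is at least
\[
2\sigma^3-292\sigma^2-20\sigma-420>0 .
\]
Since $M\le d^e$ for large $d$, this proves (3).
\end{proof}

If $\ell_2^d$ embeds isometrically into $\ell_{2e}^N$, then $N\ge\binom{d+e-1}e$ \cite{LV93}. Our theorem improves this bound as well.

\begin{corollary}
Fix $e\ge25$, and let $d$ be sufficiently large. If the real space $\ell_2^d$ embeds isometrically into $\ell_{2e}^N$, then
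\[
N>\binom{d+e-1}{e}+\frac12\,d^{\lfloor e/5\rfloor-5}.
\]
\end{corollary}

\begin{proof}
An embedding gives an identity $|x|^{2e}=\sum_{i=1}^N\ip{v_i}x^{2e}$. Give the points $\pm v_i/|v_i|$, for $v_i\ne0$, weights proportional to $|v_i|^{2e}$. They form a weighted $(2e+1)$-design with at most $2N$ points \cite{LV93}. Apply Theorem~\ref{thm:main}\,(2).
\end{proof}

\begin{remark}
The number $d_0(t)$ is not effective, because of Theorem~\ref{thm:subspace}. All steps up to and including Theorem~\ref{thm:vector} are effective.
\end{remark}

\begin{remark}
We do not expect the exponents $1/7$ and $1/5$ to be optimal. Our method needs $b>0$, so it cannot go beyond $M^{1/3}$. At the small strength $t=5$, Kerdock codes give designs with $d(d+2)$ points whenever $d$ is a power of $4$ \cite{K95}, and their excess has order $M^{1/2}$. It would be interesting to know whether, for large fixed $t$, the excess must be at least of order $M^{1/2}$, or even of order $M$.
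\end{remark}

\begin{thebibliography}{99}

\bibitem{BD79}
E.~Bannai, R.~M.~Damerell, Tight spherical designs I, {\it J. Math. Soc. Japan} \textbf{31} (1979), 199--207.

\bibitem{BD80}
E.~Bannai, R.~M.~Damerell, Tight spherical designs II, {\it J. London Math. Soc. (2)} \textbf{21} (1980), 13--30.

\bibitem{BDN99}
P.~Boyvalenkov, D.~Danev, S.~Nikova, Nonexistence of certain spherical designs of odd strengths and cardinalities, {\it Discrete Comput. Geom.} \textbf{21} (1999), 143--156.

\bibitem{CY26}
Z.~Cheng, D.~Yu, Positive cubature on $S^2$: low-degree rigidity and uniform bounds, arXiv:2609.40210.

\bibitem{CZ04}
P.~Corvaja, U.~Zannier, On a general Thue's equation, {\it Amer. J. Math.} \textbf{126} (2004), 1033--1055.

\bibitem{DGS77}
P.~Delsarte, J.~M.~Goethals, J.~J.~Seidel, Spherical codes and designs, {\it Geom. Dedicata} \textbf{6} (1977), 363--388.

\bibitem{FW94}
G.~Faltings, G.~W\"ustholz, Diophantine approximations on projective spaces, {\it Invent. Math.} \textbf{116} (1994), 109--138.

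\bibitem{GN26}
A.~Glazyrin, H.~Nozaki, Almost tight spherical $2e$-designs, arXiv:2611.41200.

\bibitem{HNSV12}
M.~Hirao, H.~Nozaki, M.~Sawa, V.~Vatchev, A new approach for the existence problem of minimal cubature formulas based on the Larman--Rogers--Seidel theorem, {\it SIAM J. Numer. Anal.} \textbf{50} (2012), 2716--2728.

\bibitem{K95}
H.~K\"onig, Isometric imbeddings of Euclidean spaces into finite dimensional $l_p$-spaces, {\it Banach Center Publ.} \textbf{34} (1995), 79--87.

\bibitem{La14}
S.~Laishram, On the Galois groups of generalized Laguerre polynomials, {\it Hardy--Ramanujan J.} \textbf{37} (2014), 8--12.

\bibitem{LRS77}
D.~G.~Larman, C.~A.~Rogers, J.~J.~Seidel, On two-distance sets in Euclidean space, {\it Bull. London Math. Soc.} \textbf{9} (1977), 261--267.

\bibitem{LLL82}
A.~K.~Lenstra, H.~W.~Lenstra, L.~Lov\'asz, Factoring polynomials with rational coefficients, {\it Math. Ann.} \textbf{261} (1982), 515--534.

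\bibitem{Lu94}
W.~L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, {\it Geom. Funct. Anal.} \textbf{4} (1994), 455--481.

\bibitem{LV93}
Yu.~I.~Lyubich, L.~N.~Vaserstein, Isometric embeddings between classical Banach spaces, cubature formulas, and spherical designs, {\it Geom. Dedicata} \textbf{47} (1993), 327--362.

\bibitem{M90}
Y.~Mimura, A construction of spherical 2-design, {\it Graphs Combin.} \textbf{6} (1990), 369--372.

\bibitem{Mo79}
H.~M.~M\"oller, Lower bounds for the number of nodes in cubature formulae, in: {\it Numerische Integration}, Internat. Ser. Numer. Math. 45, Birkh\"auser, 1979, 221--230.

\bibitem{NN03}
S.~Nikova, V.~Nikov, Improvement of the Delsarte bound for $\tau$-designs when it is not the best bound possible, {\it Des. Codes Cryptogr.} \textbf{28} (2003), 201--222.

\bibitem{N11}
H.~Nozaki, A generalization of Larman--Rogers--Seidel's theorem, {\it Discrete Math.} \textbf{311} (2011), 792--799.

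\bibitem{RV97}
M.~Ru, P.~Vojta, Schmidt's subspace theorem with moving targets, {\it Invent. Math.} \textbf{127} (1997), 51--65.

\bibitem{Sa26}
A.~Salmon, The linear programming exponent of spherical designs, arXiv:2612.00830.

\bibitem{Sc80}
W.~M.~Schmidt, {\it Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{S31}
I.~Schur, Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome, {\it J. Reine Angew. Math.} \textbf{165} (1931), 52--58.

\bibitem{SP26}
S.~Singh, V.~P.~Singh Parmar, Finite-defect rigidity and the minimum spherical 4-design on the two-sphere, arXiv:2609.31689.

\bibitem{Y97}
V.~A.~Yudin, Lower bounds for spherical designs, {\it Izv. Math.} \textbf{61} (1997), 673--683.

\end{thebibliography}
\end{document}
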